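# A counting proof of the Arguin–Aizenman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguin and Aizenman showed that a robustly quasi-stationary, ergodic system of competing particles with finitely many overlap values is made of Ruelle probability cascades. We give a short proof from textbook facts. Its main step is a first-moment count of isolated replicas, which replaces the representation theorems and invariance principles of earlier proofs. The same count gives a one-page proof of Panchenko's general ultrametricity theorem. We also correct the original statement for even increment functions, for which the signs of the overlaps cannot be controlled.

## 1. The theorem

### Setting

A *configuration* $\omega=(\xi,Q)$ consists of finitely or countably many particles $i$, weights $\xi_i>0$ with sum 1, and a positive semidefinite overlap matrix $Q=(q_{ij})$ with $q_{ii}=1$ and $|q_{ij}|<1$ for $i\ne j$. For a real family $y=(y_i)$ put
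$$Z(y)=\sum_i\xi_ie^{y_i}.$$
When this is finite, $\omega^y$ is the configuration with weights $\xi_ie^{y_i}/Z(y)$ and the same $Q$. Note that $(\omega^y)^{y'}=\omega^{y+y'}$.

An *observable* is a measurable function of $\omega$ that is unchanged by relabelling the particles. Equality in law refers to observables, so we need not rank the particles after each step.

Let $z$ be a standard Gaussian variable. Fix $\lambda_0>0$ and a Borel function $\psi$, not a.e. constant, with $\mathbb Ee^{\lambda\psi(z)}<\infty$ for $|\lambda|<\lambda_0$. Every nonconstant $C^2$ function with bounded derivatives qualifies. The evolutions are
$$\Phi_{r,\lambda}\,\omega=\omega^{\lambda\psi(\kappa)},$$
where, given $\omega$, the field $\kappa=(\kappa_i)$ is centered Gaussian with covariance $(q_{ij}^r)$.

The *Ruelle probability cascade* [15] with parameters
$$0<x_1<\dots<x_k<1,\qquad 0\le q_1<\dots<q_{k+1}=1$$
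is built on a rooted tree of depth $k$. The children of each vertex at depth $j-1$ carry the points of an independent Poisson process on $(0,\infty)$ with intensity $x_js^{-x_j-1}ds$. The particles are the leaves. The weight of a leaf is the product of the numbers on its path, divided by the a.s. finite sum $W$ of all such products. Two leaves whose last common ancestor has depth $j$ have overlap $q_{j+1}$. The case $k=0$ is a single particle.

**Theorem.** *Let $\omega$ be a random configuration whose overlaps a.s. take finitely many values. Let $I$ be an infinite set of positive integers containing 1. Assume:*

* **(S)** *$\Phi_{r,\lambda}\omega$ has the law of $\omega$ for all $r\in I$ and $|\lambda|<\lambda_0$.*
* **(E)** *Every bounded observable $f$ with $\mathbb E[f(\Phi_{r,\lambda}\omega)\mid\omega]=f(\omega)$ a.s. for all these $r,\lambda$ is a.s. constant.*

*If $\psi$ is not a.e. even, then $\omega$ is a Ruelle probability cascade. In particular its overlaps are nonnegative and ultrametric. If $\psi$ is a.e. even, then $(\xi,(|q_{ij}|))$ is a Ruelle probability cascade.*

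Conditions (S) and (E) are the robust quasi-stationarity and ergodicity of [3, Theorem 1.8]. As in [3] (see Lemma 4.7 there), the same powers $r$ serve for all $\lambda$. We need ergodicity only for the family of evolutions as a whole.

The conclusion in [3] is that each *$Q$-factor* is a cascade. The factors are obtained by repeatedly grouping particles according to the set of values in their row of $Q$. A cascade has only one factor, so our conclusion for non-even $\psi$ is stronger. For even $\psi$, such as $\log\cosh$, the statement printed in [3] is false. Section 6 shows that the absolute values are necessary.

### Earlier proofs

The proof in [3] is an induction on directing measures. It uses the Ruzmaikina–Aizenman theorem [16, 1], the Dovbysh–Sudakov representation [7], Kingman's paintbox theorem, the Bolthausen–Sznitman description of cascades [6], and Arguin's theorem on past velocities [2].

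The shortest route I know in the later literature has three parts.

1. Arguin [2] derives the Ghirlanda–Guerra identities [8] from a two-sided extension of the dynamics. He assumes more than (S), including stationarity for every power $r$. Under those assumptions he also shows that there is only one factor.
2. Panchenko derives ultrametricity from the identities. His proof for finitely many values [10] and Talagrand's variant [17] use an invariance principle. His simpler proof [12] instead applies the Dovbysh–Sudakov representation at each level. His general proof [14] establishes an invariance principle under changes of density, extends it to weights of partitions, and deduces a duplication property.
3. Ultrametricity and the identities determine the law of the overlaps, by Baffioni and Rosati [5].

Parts 2 and 3 remain the standard tools; see for example [4]. Miller [9] extended [3] to certain infinite sets of overlap values, again assuming every power $r$.

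### What is new

The main novelty is the proof of Lemma 1. It obtains Panchenko's duplication property, with any number of copies at once, by computing one expectation. No directing measure, representation theorem or change-of-density formula for overlap arrays is needed. Also new are Lemma 5, which handles negative overlaps for an arbitrary infinite $I$ and every non-even $\psi$, and the correction for even $\psi$.

The other steps adapt known ideas, and we prove them in full.

* The duplication property and the barycenter argument in Lemma 2 are from [14].
* Applying the identities on an event where their sum vanishes is a device from [12] and from Talagrand's proof of positivity reported in [13].
* The central limit step is from [3].
* That a deterministic velocity gives the identities is the idea of [2]. We implement it by the usual convexity argument (compare [8, 11]), without constructing the past of the process.
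* The uniqueness argument in Section 5 is that of [5].

### Replicas

An *overlap array* is a random symmetric positive semidefinite array $R=(R_{lm})_{l,m\ge1}$ with unit diagonal that is exchangeable, meaning that finite permutations of the indices preserve its law. Write $R^n$ for its $n\times n$ corner.

Given $\omega$, sample particles $\sigma^1,\sigma^2,\dots$, called replicas, independently from $\xi$. Then $R_{lm}=q_{\sigma^l\sigma^m}$ is an overlap array. We have $|R_{lm}|=1$ exactly when $\sigma^l=\sigma^m$. So, by the law of large numbers, $R$ determines $\omega$ up to relabelling, and $|R|$ determines $(\xi,(|q_{ij}|))$. It therefore suffices to identify laws of arrays.

Call a bounded measurable function $h$ *good* for $R$ if it satisfies the Ghirlanda–Guerra identities
$$n\,\mathbb E\big[h(R_{l,n+1})\mid R^n\big]=\mathbb Eh(R_{12})+\sum_{m\le n,\ m\ne l}h(R_{lm})\qquad(1\le l\le n).\tag{GG}$$
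Good functions form a vector space. Write $\theta_a(q)=\mathbf 1\{q>a\}$.

## 2. Ultrametricity by counting

In this section $R$ is any overlap array. It may take infinitely many values.

**Lemma 1 (duplication).** *Suppose $\theta_a$ is good. Let $n\ge2$, and let $\mathcal A$ be a Borel set of $n\times n$ matrices $A$, all satisfying $A_{nm}\le a$ for $m<n$, such that $\mathbb P(R^n\in\mathcal A)>0$. Call $j\ge n$ a copy if the overlap matrix of the indices $(1,\dots,n-1,j)$ lies in $\mathcal A$. Then for every $K$, with positive probability there are $K$ copies whose mutual overlaps are at most $a$.*

*Proof.* Put $\gamma=\mathbb P(R_{12}>a)$. The hypothesis on $\mathcal A$ gives $\gamma<1$. For $n\le j\le N$, let $E_j^N$ be the event that $j$ is a copy and is isolated, in the sense that $R_{jm}\le a$ for all $m\le N$ with $m\ne j$.

We have $E_n^n=\{R^n\in\mathcal A\}$. On $E_n^N$ the sum in (GG) for replica $n$ vanishes, so
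$$\mathbb P(E_n^{N+1})=(1-\gamma/N)\,\mathbb P(E_n^N).$$
By exchangeability, the expected number of isolated copies is
$$\sum_{j=n}^N\mathbb P(E_j^N)=(N-n+1)\,\mathbb P(R^n\in\mathcal A)\prod_{m=n}^{N-1}\Big(1-\frac\gamma m\Big)\asymp N^{1-\gamma}\longrightarrow\infty .$$
So for large $N$ there are at least $K$ of them with positive probability. ∎

By exchangeability, the $K$ copies may be taken to be $n,\dots,n+K-1$. The lemma can therefore be applied repeatedly.

**Lemma 2 (triangles).** *Let $b\ge0$, and suppose $\theta_a$ is good for all $a\ge b$. Let $(s,t,u)$ lie in the support of $(R_{12},R_{13},R_{23})$, with $|s|\ge\max(b,t,u)$. Then $t=u$ if $s\ge0$, and $t=-u$ if $s<0$.*

*Proof.* Fix $\varepsilon>0$ and $K$, and put $a=|s|+\varepsilon$. With positive probability the three overlaps are within $\varepsilon$ of $s,t,u$, and hence at most $a$. Use Lemma 1 to make $K$ copies of replica 1. Use it again, on the resulting pattern of $K+2$ replicas, to make $K$ copies of replica 2.

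Since $R$ is positive semidefinite, we obtain unit vectors $v_1,\dots,v_K$, $w_1,\dots,w_K$ and $e$ such that:

* $v_i\cdot w_j$, $v_i\cdot e$ and $w_j\cdot e$ are within $\varepsilon$ of $s$, $t$ and $u$ respectively;
* $v_i\cdot v_j\le a$ and $w_i\cdot w_j\le a$ for $i\neq j$.

The averages $\bar v,\bar w$ have squared norm at most $a+1/K$. Let $\eta=1$ if $s\ge0$ and $\eta=-1$ otherwise. Then
$$\|\bar v-\eta\bar w\|^2\le 2(a+1/K)-2(|s|-\varepsilon)=4\varepsilon+2/K .$$
Taking the inner product with $e$ gives $|t-\eta u|\le2\varepsilon+\sqrt{4\varepsilon+2/K}$. Let $K\to\infty$ and $\varepsilon\to0$. ∎

**Corollary (Panchenko's theorem [14]).** *If $\theta_a$ is good for all $a\ge0$, then $R$ is ultrametric: a.s. the two smallest overlaps of every triangle are equal.*

*Proof.* Apply Lemma 2 with $b=0$ and $s$ the largest of the three overlaps. If $s<0$, we would have $t=-u$ with both negative. So $s\ge0$ and $t=u$. ∎

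## 3. The dynamics gives good functions

Let $\omega$ be a random configuration. Let $h$ be a bounded measurable function with $h(1)=1$ such that $(h(q_{ij}))$ is a.s. positive semidefinite. Given $\omega$, let $g$ be the centered Gaussian field with this covariance, and put $F(\beta)=\log Z(\beta g)$.

**Lemma 3.** *Suppose that $\omega^{\beta g}$ has the law of $\omega$ for every $\beta>0$. Suppose also that, for a constant $v$, $F(\beta)/\beta^2\to v/2$ in probability as $\beta\to\infty$ through the integers. Then $h$ is good and $\mathbb Eh(R_{12})=1-v$.*

*Proof.* Jensen's inequality gives $e^{\pm F(\beta)}\le Z(\pm\beta g)$, so $\mathbb Ee^{|F(\beta)|}\le2e^{\beta^2/2}$. Hence $\mathbb Ee^{|F(\beta)|/\beta^2}\le 2\sqrt e$ for $\beta\ge1$, and the assumed convergence holds in $L^1$.

Let $\langle\cdot\rangle$ denote the average over replicas drawn from $\omega^{\beta g}$. By Jensen's inequality and $e^{|t|}\le 2\max_\pm e^{\pm t}$,
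$$\varepsilon\beta^2\big\langle|g_\sigma/\beta-v|\big\rangle\le\log2+\max_\pm\big\{F(\beta\pm\varepsilon\beta)-F(\beta)\mp\varepsilon\beta^2v\big\}.\tag{1}$$
Take $\varepsilon=1/M$ for an integer $M\ge2$, and let $\beta\to\infty$ through multiples of $M$. The right side, divided by $\varepsilon\beta^2$, tends to $\varepsilon v/2$ in $L^1$. Since $M$ is arbitrary,
$$\liminf_{\beta\to\infty}\mathbb E\big\langle|g_\sigma/\beta-v|\big\rangle=0.\tag{2}$$

For bounded $f=f(R^n)$ and $l\le n$, Gaussian integration by parts gives
$$\mathbb E\big\langle f\,g_{\sigma^l}/\beta\big\rangle=\mathbb E\Big\langle f\,\Big(\sum_{m\le n}h(R_{lm})-n\,h(R_{l,n+1})\Big)\Big\rangle.\tag{3}$$
To check this with infinitely many particles, fix $\omega$ and the values $i_1,\dots,i_n$ of the replicas. Write $g_j=h(q_{i_lj})g_{i_l}+g'_j$ with $g'$ independent of $g_{i_l}$, and integrate by parts in the single variable $g_{i_l}$. The sum over $i_1,\dots,i_n$ converges absolutely by (1).

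By invariance in law, $\mathbb E\langle f\rangle$ and the right side of (3) equal the corresponding expectations for the array of $\omega$, whatever $\beta$ is. By (2), the left side tends to $v\,\mathbb Ef$ along a sequence. Thus
$$n\,\mathbb E[h(R_{l,n+1})\mid R^n]=1-v+\sum_{m\le n,\ m\ne l}h(R_{lm}).$$
The case $n=1$ gives $1-v=\mathbb Eh(R_{12})$. ∎

Adding a constant to $\psi$ does not change the evolutions, and scaling $\psi$ only changes $\lambda_0$. So assume $\mathbb E\psi(z)=0$ and $\mathbb E\psi(z)^2=1$. For jointly Gaussian standard variables $z,z'$ with correlation $q$, the Hermite expansion gives
$$c(q):=\mathbb E\psi(z)\psi(z')=\sum_{d\ge1}c_dq^d,\qquad c_d\ge0,\quad\sum_dc_d=1.\tag{4}$$
Here $c_d$ is the square of the $d$-th coefficient of $\psi$ in the orthonormal Hermite basis. In particular, $c$ is even exactly when $\psi$ is a.e. even.

**Lemma 4.** *Under (S) and (E), the function $h(q)=c(q^r)$ is good for every $r\in I$.*

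*Proof.* We check the two hypotheses of Lemma 3.

*Invariance.* Given $\omega$, let $y^T$ be $\beta/\sqrt T$ times the sum of $T$ independent copies of $\psi(\kappa)$. For large $T$, the configuration $\omega^{y^T}$ results from $T$ steps of $\Phi_{r,\beta/\sqrt T}$, so it has the law of $\omega$.

Condition on $\omega$. By the central limit theorem, $y^T\to\beta g$ in finite-dimensional distributions. Also $\mathbb Ee^{y_i^T}$ does not depend on $i$ and tends to $e^{\beta^2/2}$. So the tails $\sum_{i>N}\xi_ie^{y^T_i}$ tend to 0 in mean as $N\to\infty$, uniformly in large $T$. Hence $(\xi_ie^{y_i^T})_i\to(\xi_ie^{\beta g_i})_i$ in distribution in $\ell^1$. The replica average of a bounded $f(R^n)$ is a bounded continuous function of this positive vector. Averaging over $\omega$ shows that $\omega^{\beta g}$ has the law of $\omega$.

*Convergence.* If $y$ is a centered field with $\mathbb Ee^{y_i}\le e^C$ for all $i$, then Jensen's inequality gives
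$$0\le\mathbb E\log\sum_ip_ie^{y_i}\le C\quad\text{for every probability vector }p.\tag{5}$$
Put $\phi_T(\omega)=\mathbb E[F(\sqrt T)\mid\omega]$, so that $0\le\phi_T\le T/2$. Let $P$ be the Markov operator of the step $\omega\mapsto\omega^g$. By the invariance just proved, $P$ is a contraction on square-integrable observables.

Writing $\sqrt Tg$ in law as a sum of $T$ independent copies of $g$ and telescoping, we get $\phi_T=\sum_{t=0}^{T-1}P^t\phi_1$. By the mean ergodic theorem, $\phi_T/T$ converges in $L^2$ to a bounded observable $\phi$.

Now let $P'$ be the Markov operator of any evolution in (S). Let $y$ be its increment field, independent of $g$ given $\omega$. Then
$$P'\phi_T-\phi_T=\mathbb E\Big[\log\frac{Z(\sqrt Tg+y)}{Z(\sqrt Tg)}\,\Big|\,\omega\Big]-\mathbb E[\log Z(y)\mid\omega].$$
By (5), both terms lie in $[0,C]$ with $C$ independent of $T$. Dividing by $T$ and passing to the limit gives $P'\phi=\phi$. By (E), $\phi$ is a constant, which we call $v/2$.

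Finally, $\operatorname{Var}(F(\beta)\mid\omega)\le\beta^2$. Indeed, $\log\sum_{i\le N}\xi_ie^{\beta g_i}$ is a $\beta$-Lipschitz function of a standard Gaussian vector. Its variance is at most $\beta^2$ by the Gaussian Poincaré inequality, and Fatou's lemma lets $N\to\infty$. Hence $F(\beta)/\beta^2\to v/2$ in $L^2$ along the integers. ∎

## 4. Thresholds and signs

**Lemma 5.** *Let $R$ be an overlap array with values in a fixed finite set. Let $c$ be a series as in (4), and suppose $c(q^r)$ is good for every $r\in I$. Assume that $R\ge0$ or that $c$ is not even. Then $R\ge0$ a.s., and $\theta_a$ is good for every $a\ge0$.*

*Proof.* Let $S$ be the support of $R_{12}$, and put $b=\max(0,-\min S)$. Goodness depends only on the values of a function on $S$. The good functions form a subspace of the finite-dimensional space $\mathbb R^S$, so they are closed under limits.

*Step 1: $\mathbf 1_{\{s\}}$ is good for every $s\in S$ with $s>b$.* Suppose this is known for all larger elements of $S$. Then
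$$\mathbf 1\{q\le s\}\,c(q^r)/c(s^r)$$
is good for $r\in I$. Every $q<s$ in $S$ has $|q|<s$, and (4) gives $|c(q^r)|\le(|q|/s)^rc(s^r)$. So these functions tend to $\mathbf 1_{\{s\}}$ as $r\to\infty$.

Consequently $\theta_a$ is good for all $a\ge b$. So is $c(q\wedge b)$, which differs from $c(q)$ only above $b$.

*Step 2: $b=0$.* Suppose $b>0$. Then $c$ is not even, so $o(q)=c(q)-c(-q)$ is odd and strictly increasing. Put $\tilde R_{lm}=R_{lm}\wedge b\in[-b,b]$. Almost surely,
$$R_{1j}=-b\quad\Longrightarrow\quad\tilde R_{jm}=-\tilde R_{1m}\ \text{ for all }m.\tag{6}$$
This is clear for $m\in\{1,j\}$. For other $m$, if $R_{1m}$ and $R_{jm}$ are both at most $b$, apply Lemma 2 with $s=-b$. Otherwise apply it with $s$ the larger of the two; it shows that the smaller one equals $-b$.

Let $B_n$ be the event that $R_{1j}=-b$ for some $j\le n$. On $\{R_{1j}=-b\}$, subtract (GG) for $c(q\wedge b)$ at $l=j$ from the same identity at $l=1$. By (6),
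$$n\,\mathbb E[o(\tilde R_{1,n+1})\mid R^n]=\sum_{m\le n}o(\tilde R_{1m})\quad\text{on }B_n.$$
Put $D_m=\frac12\big(1-o(\tilde R_{1m})/o(b)\big)\in[0,1]$. Since $D_1=0$, this becomes
$$n\,\mathbb E[D_{n+1}\mid R^n]=D_2+\dots+D_n\quad\text{on }B_n.$$

By exchangeability, $\delta_n=\mathbb E[D_m\mathbf 1_{B_n}]$ is the same for all $2\le m\le n$. As $D_2=1$ on $B_2$, we have $\delta_n\ge\delta_2=\mathbb P(B_2)>0$. On the other hand, the last identity gives
$$\delta_{n+1}=\mathbb E[D_{n+1}\mathbf 1_{B_{n+1}}]\le\Big(1-\frac1n\Big)\delta_n+\mathbb P(B_{n+1}\setminus B_n).$$
Summing over $n\ge2$ gives $\sum_n\delta_n/n\le1$, a contradiction. ∎

## 5. Proof of the theorem

For each rational interval, the indicator that some entry of $Q$ lies in it is an invariant observable. By (E), the finite set of entries of $Q$ is therefore deterministic. By Lemma 4, $c(q^r)$ is good for all $r\in I$.

If $\psi$ is not a.e. even, Lemma 5 and the Corollary apply to $R$, and $R=|R|$. If $\psi$ is a.e. even, write $c(q)=\hat c(q^2)$. They then apply to $\hat c$ and the array $(R_{lm}^2)$, which is positive semidefinite by Schur's product theorem. In both cases, $U=|R|$ is ultrametric and every $\theta_a$ with $a\ge0$ is good for $U$.

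Let $q_1<\dots<q_{k+1}$ be the support of $U_{12}$. Two replicas coincide with positive probability, so $q_{k+1}=1$. Put $x_0=0$ and $x_j=\mathbb P(U_{12}\le q_j)$, so that $0<x_1<\dots<x_k<1$.

**These properties determine the law of $U$.** Condition on $U^n$. For $0\le j\le k$, the relation $U_{lm}\ge q_{j+1}$ is an equivalence relation on $\{1,\dots,n\}$. Its classes form level $j$ of a finite rooted tree.

Say that $n+1$ *joins* a level-$j$ class $B$ if $U_{l,n+1}\ge q_{j+1}$ for one, and hence every, $l\in B$. By (GG), this has conditional probability
$$\frac{|B|-x_j}{n}.\tag{7}$$
The classes joined form a path from the root, and this path determines the new row of $U^{n+1}$. The probability that the path ends at a given vertex is (7) for that vertex minus the sum of (7) over its children. So the parameters $(q_j,x_j)$ determine the law of $U^{n+1}$ given $U^n$, and hence the law of $U$.

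**The cascade with these parameters has the same properties.** Its array is ultrametric with values in $\{q_1,\dots,q_{k+1}\}$. It remains to show, for $1\le j\le k$, that $\theta_{q_j}$ is good for it and has mean $1-x_j$.

The Gaussian field $g$ for $h=\theta_{q_j}$ is obtained by putting independent standard Gaussians $z$ on the vertices at depth $j$ and giving each leaf the value of its ancestor. Multiply the number at each of these vertices by $M=e^{\beta z-x_j\beta^2/2}$. By the Poisson mapping theorem, this multiplies the intensity $x_js^{-x_j-1}ds$ by $\mathbb EM^{x_j}=1$. The subtrees below are i.i.d. and independent of these numbers, so the whole tree keeps its law up to relabelling.

Thus reweighting by $e^{\beta g}$ preserves the law of the cascade, and
$$F(\beta)=x_j\beta^2/2+\log W'-\log W,$$
where the new total mass $W'$ has the law of $W$. So $F(\beta)/\beta^2\to x_j/2$ in probability, and Lemma 3 applies with $v=x_j$.

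Hence $U$ has the law of the cascade's array. So $(\xi,(|q_{ij}|))$ is that cascade, and it equals $\omega$ when $\psi$ is not a.e. even. ∎

## 6. The absolute values are needed for even $\psi$

This section is not used in the proof. Let $\psi$ be even and $0<q,x<1$. Let $\xi$ be the normalized points of a Poisson process with intensity $xs^{-x-1}ds$. Attach independent fair signs $\epsilon_i$, and put
$$q_{ij}=q\,\epsilon_i\epsilon_j\qquad(i\ne j).$$
This matrix is positive definite, and every row contains both $q$ and $-q$. So the configuration is its own only $Q$-factor, and it is not a cascade. Nevertheless it is stationary under every $\Phi_{r,\lambda}$, and ergodic under each one with $\lambda\neq0$.

*Stationarity.* With $\rho=q^r$ and independent standard Gaussians $z,z_i$, we may take
$$\kappa_i=\epsilon_i^r\big(\sqrt\rho\,z+\sqrt{1-\rho}\,z_i\big).$$
Since $\psi$ is even, the increments $\lambda\psi(\kappa_i)$ do not involve the signs, and given $z$ they are i.i.d. By the mapping theorem, they preserve the law of the signed Poisson process up to a scale factor. That factor disappears on normalizing.

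*Ergodicity.* A bounded invariant $f$ satisfies $f(\Phi_{r,\lambda}\omega)=f(\omega)$ a.s., as one sees by expanding the mean square of the difference. Fix a typical value of $z$, for which this holds conditionally, and iterate the step with that value. On the logarithmic scale, after a constant drift is removed, the signed points form a stationary Poisson system of independent nondegenerate random walks.

This system is mixing. Indeed, the expected number of points lying in a given bounded interval at both times $0$ and $T$ tends to zero. The points lying there only at time $0$ and those lying there only at time $T$ form independent Poisson processes. Hence $f$ is constant.

The step of [3] that fails here is Lemma 4.6, which asserts that $c$ is strictly monotone near 0. This is false whenever the first nonzero coefficient in (4) has even index. Lemma 5 does not use that monotonicity, and it covers every non-even $\psi$.
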